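# A short proof of the Dobbs–Todd theorem on almost upper-semicontinuity of free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbs and Todd proved that free energy is almost upper-semicontinuous for families of piecewise monotone interval maps with non-positive Schwarzian derivative. We give a short proof, including the assertion about equilibrium states, using only textbook ergodic theory. We restrict each measure to the orbits that have a large unstable interval and take a weak limit. A single conditional entropy estimate shows that this limit carries all the entropy. The conclusion is slightly stronger than the original one.

## 1. Introduction

### 1.1 Setting

Let $I$ be a bounded interval, scaled to have length $1$. A *$d$-branched map* is a map $f$ into $I$, defined on pairwise disjoint non-degenerate subintervals $I_1,\dots,I_d$, and continuous and strictly monotone on each. Let $\mathcal E(f)$ be the set of their endpoints.

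Throughout, $(f_k)_{k\ge0}$ is a sequence of $d$-branched maps, and a superscript $k$ marks objects belonging to $f_k$. We assume the hypotheses of [DT].

- **(H1) Non-positive Schwarzian derivative.** On the interior of each branch, $f_k$ is a $C^2$ diffeomorphism, $|Df_k|^{-1/2}$ is convex, and $|Df_k|\le\Lambda$. The constant $\Lambda>1$ does not depend on $k$.
- **(H2) Convergence.** There are homeomorphisms $\theta_k$ of $I$ with $\theta_k(I_a^k)=I_a^0$ such that $\theta_k\to\mathrm{id}$ and $\theta_kf_k\theta_k^{-1}\to f_0$ uniformly.
- **(H3) Decreasing critical relations.** Let $z\in\mathcal E(f_0)$ and fix a sign. If $n\ge1$ is minimal with $\lim_{\varepsilon\downarrow0}f_0^n(z\pm\varepsilon)=z'\in\mathcal E(f_0)$, then $\lim_{\varepsilon\downarrow0}f_k^n(\theta_k^{-1}z\pm\varepsilon)=\theta_k^{-1}z'$ for all large $k$.

For an $f_k$-invariant probability $\mu$, write $h(\mu)$ for its entropy and $\lambda(\mu)=\int\log|Df_k|\,d\mu$. We identify a periodic orbit with its invariant probability; it is *repelling* if its exponent $\lambda$ is positive. A measure is *hyperbolic* if almost every point has positive Lyapunov exponent. Weak limits are taken on $\overline I$.

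Given real numbers $t_k\to t_0$, put
$$E_k(\mu)=h(\mu)-t_k\lambda(\mu),\qquad E_k^+=\sup\{E_k(\mathcal O):\mathcal O\text{ a repelling periodic orbit of }f_k\}.$$
The *pressure* $P$ is the supremum of $E_0$ over ergodic $f_0$-invariant probabilities with $\lambda\ge0$. An *equilibrium state* is such a measure attaining $P$. If $\mu_k\to\mu_\infty$, a *light limit measure* is an $f_0$-invariant probability absolutely continuous with respect to $\mu_\infty$.

### 1.2 The theorem

**Theorem A.** *Let $\mu_k$, $k\ge1$, be ergodic $f_k$-invariant probabilities with $\lambda(\mu_k)\ge0$. Suppose that*
$$\mu_k\to\mu_\infty,\qquad E_k(\mu_k)\to E_L,\qquad h_L:=\limsup_k h(\mu_k)>0,$$
*and that $\liminf E_k^+\le E_L$ along a subsequence on which $h(\mu_k)\to h_L$. Then there is a hyperbolic light limit measure $\mu_*$ with $E_0(\mu_*)\ge E_L$ for which one of the following holds.*

1. *$\mu_*=\mu_\infty$, $h(\mu_*)\ge h_L$, and $\lambda(\mu_k)\to\lambda(\mu_*)$ along a subsequence.*
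2. *$h(\mu_*)>h_L$.*

*If $E_L=P$, then some light limit measure is an equilibrium state with entropy at least $h_L$.*

This is the principal theorem of Dobbs and Todd [DT, Theorem 1.20]. Their conclusion allows a third alternative, which asserts only $E_0(\mu_*)>E_L$. Theorem A shows that this alternative can be omitted.

One point of wording needs care. The statement in [DT] does not say that the lower limit of $E_k^+$ and the upper limit of $h(\mu_k)$ refer to a common subsequence. The proof there requires this, since it reduces to [DT, Proposition 6.1], where the entropies converge. We have made it explicit. The appendix shows that the statement is false if the two subsequences are unrelated.

### 1.3 Previous work and what is new

For a fixed multimodal map, existence of equilibrium states for these potentials was proved by Iommi and Todd [IT], and again by Przytycki and Rivera-Letelier [PR].

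For sequences of maps in the present generality, the only proof I know is that of [DT]. It occupies Chapters 2–6 and part of Chapter 7 there. It lifts measures to Hofbauer towers and counts paths in them. It then embeds induced maps in a common space, constructs limit induced maps and measures, and bounds their entropy defect by tail estimates. A shadowing construction and a case analysis follow. The last assertion uses the theory of Gibbs measures on countable Markov shifts.

Delplanque and Li [DL] proved a related decomposition of limit measures for $C^r$ interval maps, using reparametrisation methods and following work on surfaces [BCS, Bur]. Their result does not cover discontinuous maps, and it does not compare the lost exponent with periodic orbits.

The contribution here is the proof. It needs no tower, lifting theorem, path counting, limit induced map or Gibbs measure, and it uses no result of [DT]. We prove the following two statements directly.

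**Theorem B.** *Let $\mu_k$ be ergodic $f_k$-invariant probabilities with $\mu_k\to\mu_\infty$, $h(\mu_k)\to h_L>0$ and $0\le\lambda(\mu_k)\to\lambda_L$. There are $\beta\in(0,1]$ and a hyperbolic $f_0$-invariant probability $\mu_*$ such that*
$$\beta\mu_*\le\mu_\infty,\qquad h_L\le\beta h(\mu_*).$$
*Moreover, suppose $(s_k,c_k)\to(s,c)$ in $\mathbb R^2$ and $s_k\lambda(\mathcal O)\le c_k$ for every repelling periodic orbit $\mathcal O$ of $f_k$. Then*
$$s\lambda_L\le\beta s\lambda(\mu_*)+(1-\beta)c.\tag{1}$$

**Proposition C.** *For each $\varepsilon>0$, the map $f_0$ has only finitely many equilibrium states with entropy at least $\varepsilon$.*

Proposition C is a qualitative form of [DT, Theorem 1.29]; only its proof is new.

**Proof of Theorem A.** Pass to a subsequence along which $h(\mu_k)\to h_L$, $\lambda(\mu_k)$ converges to some $\lambda_L$, and $c_k:=\max(E_k^+,E_L)\to E_L$. Theorem B with $s_k=-t_k$ gives
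$$E_L=h_L-t_0\lambda_L\le\beta E_0(\mu_*)+(1-\beta)E_L,$$
so $E_0(\mu_*)\ge E_L$. If $\beta<1$, then $h(\mu_*)>h_L$. If $\beta=1$, then $\mu_*=\mu_\infty$, and (1) with the constant pairs $(1,\log\Lambda)$ and $(-1,0)$ gives $\lambda_L=\lambda(\mu_*)$.

Suppose $E_L=P$. Almost every ergodic component of $\mu_*$ has positive exponent, hence free energy at most $P$. The average is at least $P$, so almost every component is an equilibrium state. Those with entropy at least $h_L$ have positive total weight, and they are finite in number by Proposition C. One of them therefore has positive weight, and it is a light limit measure. ∎

**Sources of ideas.** The intervals $D_w$ below are Hofbauer's [H]. Lemma 1, discarding extreme cylinders, and closing long excursions into periodic orbits all have counterparts in [DT]. The form of Theorem B follows [BCS, Bur, DL]. The principle that entropy forces long unstable manifolds on a set of definite measure appears in Buzzi's work [Buz]. The proof of Proposition C is in the spirit of Bowen's uniqueness argument [Bow].

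**Tools.** We use Birkhoff's theorem (also for functions that are only bounded above), the ergodic decomposition of entropy, and the Kolmogorov–Sinai theorem for countable generators of finite entropy. We also use the formulas of Kac and Abramov (see [P]), in the following form. Let $T$ be an ergodic automorphism of a probability space $(X,\nu)$, let $\nu(F)>0$, and let $\tau$ be the first return time to $F$.

- The sets $T^i(F\cap\{\tau=j\})$, $0\le i<j$, partition $X$ modulo null sets. Hence $\int_F\sum_{i<\tau}\varphi\circ T^i\,d\nu=\int\varphi\,d\nu$ for $\varphi\in L^1(\nu)$.
- The first return map, with the measure $\nu(\cdot\mid F)$, has entropy $h(T,\nu)/\nu(F)$.

We write $S_n\varphi=\sum_{i<n}\varphi\circ f^i$, $\eta(s)=-s\log s$, and $\|m\|$ for the mass of a measure $m$.

## 2. Cylinders and distortion

Let $f$ be one of the maps $f_k$. Let $C_a$ be the interior of $I_a$, and $U=\bigcup_aC_a$. For a word $w=w_0\dots w_{n-1}$ of length $|w|=n$, put
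$$C_w=\{x:f^i(x)\in C_{w_i}\text{ for }0\le i<n\},\qquad D_w=f^n(C_w).$$
These are open intervals, possibly empty. The non-empty $C_w$ are the *$n$-cylinders*. We have $D_{wa}=f(D_w\cap C_a)$ and $D_{vw}\subset D_w$.

By (H2), $|f_k-f_0\circ\theta_k|\to0$ uniformly. Each branch of $f_0$ is uniformly continuous, so induction on $|w|$ gives two facts.

- **(C1)** A compact subset of $C_w^0$ lies in $C_w^k$ for large $k$, and $f_k^{|w|}\to f_0^{|w|}$ uniformly on it.
- **(C2)** If $C_w^0\ne\emptyset$, the endpoints of $D_w^k$ converge to those of $D_w^0$.

The next lemma is our only use of (H3).

**Lemma 1.** *For each $n$, the lengths of the $n$-cylinders of all the maps $f_k$ have a positive lower bound.*

*Proof.* Take the least $n$ for which this fails; then $n\ge2$. There is a word $aw$ of length $n$ such that $0<|C_{aw}^k|\to0$ along a subsequence. The intervals $D_a^k$ and $C_w^k$ have lengths bounded below, while their intersection $f_k(C_{aw}^k)$ is non-empty and has length tending to $0$. Hence an endpoint $v_k$ of $D_a^k$ satisfies
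$$v_k\in C_w^k,\qquad \operatorname{dist}(v_k,\partial C_w^k)\to0.$$
Along a further subsequence, $v_k$ is the one-sided limit of $f_k$ at $\theta_k^{-1}z$, for a fixed endpoint $z$ of $C_a^0$. Then $v_k\to v_0$, the corresponding one-sided limit of $f_0$ at $z$.

By (C1), $v_0\notin C_w^0$. Let $p<|w|$ be least with $f_0^p(v_0)\notin C^0_{w_p}$. By (C1) again, $f_0^p(v_0)=\lim f_k^p(v_k)$, so this point is an endpoint of $C^0_{w_p}$. The earlier iterates of $v_0$ lie in $U^0$, so (H3) gives $f_k^p(v_k)\in\mathcal E(f_k)$. This contradicts $v_k\in C_w^k$. ∎

The next lemma is classical (see [MS, Chapter IV]); we include a proof in our $C^2$ setting. For $J=(a,b)$ and $x\in J$, let
$$\rho_J(x)=\frac1{x-a}+\frac1{b-x}.$$
Enlarging $J$ strictly decreases $\rho_J(x)$.

**Lemma 2.** *Let $g=f^{|w|}:C_w\to D_w$.*

*(a) For an open interval $J\subset C_w$ and $x\in J$, we have $\rho_{g(J)}(gx)\,|Dg(x)|\ge\rho_J(x)$.*

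*(b) If $x,y\in C_w$ and $\operatorname{dist}(gx,\partial D_w)\ge\delta$, then $|Dg(y)|\le(1+|gx-gy|/\delta)^2|Dg(x)|$.*

*Proof.* We first claim that
$$|Dg(x)Dg(y)|\le\Big(\frac{gy-gx}{y-x}\Big)^2.\tag{2}$$
For one branch of $f$, bound $|Df|^{-1/2}$ above on $[x,y]$ by its affine interpolant $\ell$, and use $\int_x^y\ell^{-2}=(y-x)/(\ell(x)\ell(y))$. The inequality is preserved by composition, which proves the claim.

By (2), the function
$$y\mapsto \frac{Dg(x)}{gy-gx}-\frac1{y-x}$$
has non-negative derivative. It extends continuously across $y=x$ because $g$ is $C^2$. Comparing its limits at the two ends of $J$ gives (a).

For (b), apply (a) to the component of $C_w\setminus\{y\}$ containing $x$. This gives $|gy-gx|/|y-x|\le(1+|gx-gy|/\delta)|Dg(x)|$. Substitute into (2). ∎

It follows that

- **(C3)** $\log|Df_k|\to\log|Df_0|$ uniformly on compact subsets of $U^0$.

Indeed, on a sufficiently small interval $V$ about a point of $U^0$, part (b) makes the oscillation of $\log|Df_k|$ as small as we wish, uniformly for $k=0$ and for large $k$. Also, the mean value $|f_k(V)|/|V|$ of $|Df_k|$ converges to that of $|Df_0|$.

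Using Lemma 1, fix $\delta_n\in(0,1]$ such that **every $n$-cylinder of every $f_k$ has length at least $\delta_n$, and $\delta_{n+1}\le\delta_n/\Lambda$.** Let $N_u$ be the open $\delta_{|u|}$-neighbourhood of $C_u$ in $\mathbb R$. Write
$$w\triangleright u\quad\text{if}\quad\emptyset\ne N_u\subset D_w.$$
Put $\Delta_R=(1+1/\delta_R)^2$. Note that $1\le\rho_{N_u}\le2/\delta_{|u|}$ on $\overline{C_u}$.

**Lemma 3.** *Let $w\triangleright v$, $|v|=R$ and $g=f^{|w|}$.*

*(a) We have $\overline{C_{wv}}\subset C_w$ and $g(C_{wv})=C_v$. Also $|Dg(y)|\le\Delta_R|Dg(x)|$ for $x,y\in C_{wv}$.*

*(b) If $w$ begins with a word $u$ of length $R$, then for $x\in C_w\cap g^{-1}(N_v)$,*
$$\rho_{N_v}(gx)\,|Dg(x)|\ge(1+\delta_R)\,\rho_{N_u}(x).$$

*Proof.* Part (a) follows from $N_v\subset D_w$ and Lemma 2(b). In (b), the left side is at least
$$\rho_{D_w}(gx)|Dg(x)|\ge\rho_{C_w}(x)\ge\rho_{C_u}(x).$$
Finally $\rho_{C_u}\ge(1+\delta_R)\rho_{N_u}$ on $C_u$, since $|C_u|\le1$. ∎

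## 3. The entropy estimate

Let $\mu$ be an ergodic $f$-invariant probability with $h(\mu)>0$. It has no atoms, so almost every orbit stays in $U$ and has an itinerary.

*Almost every point is the only point with its itinerary.* The points with a given itinerary form an interval, and only countably many such intervals are non-degenerate. If one of them, $J$, had positive measure, recurrence would make its itinerary periodic. Some $f^p$ would then map $J$ increasingly into itself, and so fix every $f^p$-recurrent point of $J$. By ergodicity $f^p$ would be the identity almost everywhere, contradicting $h(\mu)>0$.

Let $\hat\mu$ be the two-sided stationary law of the itinerary, on $\{1,\dots,d\}^{\mathbb Z}$ with the shift $\sigma$. It is ergodic and has entropy $h(\mu)$. For almost every $\omega$, let $\pi\omega$ be the point with itinerary $\omega_0\omega_1\dots$. Then $\pi\sigma=f\pi$ and $\pi_*\hat\mu=\mu$. We ignore $\hat\mu$-null sets from now on.

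Write $\omega[i,j)=\omega_i\dots\omega_{j-1}$ and $[w]=\{\omega:\omega[0,|w|)=w\}$. Define
$$G_n=\{\omega:\ \omega[-j,0)\triangleright\omega[0,n)\text{ for all }j\ge1\}.$$
Thus $\omega\in G_n$ exactly when the *unstable interval* $D(\omega)=\bigcap_{j\ge1}D_{\omega[-j,0)}$ contains $N_{\omega[0,n)}$. The interval $D(\omega)$ always contains $\pi\omega$, and it depends only on the past $\omega^-=(\omega_i)_{i<0}$.

**Lemma 4.**

*(a) $G_n\cup\sigma^{-1}G_n\subset G_{n+1}$. If $\omega\in\sigma^{-1}G_n$, then $\operatorname{dist}(\pi\omega,\mathbb R\setminus U)\ge\delta_{n+1}$.*

*(b) For $n\le R$,*
$$n\,h(\mu)\le2+\sum_{|w|=n}\eta\big(\hat\mu(G_R\cap[w])\big).$$

*Proof.* (a) We have $G_n\subset G_{n+1}$ because $N_{ua}\subset N_u$. Next suppose $wa\triangleright u$, where $a$ is a letter and $|u|=n$. The map $f:D_w\cap C_a\to D_{wa}\supset N_u$ is a $\Lambda$-Lipschitz homeomorphism, and the preimage of $C_u$ is $C_{au}$. Since $\delta_{n+1}\le\delta_n/\Lambda$, we get $N_{au}\subset D_w\cap C_a$. This gives the other two assertions.

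(b) Given $\omega^-$, list from left to right the $n$-cylinders that meet $D(\omega)$. Any of them other than the first two and the last two has, on each side, a whole $n$-cylinder contained in $D(\omega)$. Its $\delta_n$-neighbourhood therefore lies in $D(\omega)$. So **outside $G_n$, the past leaves at most four possibilities for $\omega[0,n)$.**

Let $Z=\omega[0,n)$ on $G_R$, and let $Z$ be a new symbol elsewhere. Since $G_n\subset G_R$, the usual formula for the entropy of a stationary process gives
$$n\,h(\mu)=H(\omega[0,n)\mid\omega^-)\le H(Z)+H(\omega[0,n)\mid Z,\omega^-)\le H(Z)+\log4.$$
The new symbol contributes at most $1/e$ to $H(Z)$, and $1/e+\log4<2$. ∎

## 4. Proof of Theorem B

### Step 1: the invariant measure

We may assume that $h(\mu_k)>0$ for all $k\ge1$. Put
$$m_R^k=\pi^k_*\big(\hat\mu_k|_{G_R^k}\big),\qquad \tilde m_R^k=\pi^k_*\big(\hat\mu_k|_{\sigma^{-1}G_R^k}\big).$$
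Pass to a subsequence along which these converge weakly, for every $R$, to measures $m_R$ and $\tilde m_R$. By Lemma 4(a), both are at most $m_{R+1}$, which is at most $\mu_\infty$. Define
$$m=\lim_{R\to\infty}m_R\le\mu_\infty,\qquad\beta=\|m\|.$$
The limit is increasing, so it holds in total variation.

By Lemma 4(a), for large $k$ the measure $\tilde m_R^k$ is carried by the compact set
$$Q_R=\{x:\operatorname{dist}(x,\mathbb R\setminus U^0)\ge\delta_{R+1}/2\}\subset U^0.$$
So the identity $(f_k)_*\tilde m_R^k=m_R^k$ passes to the limit, by (C1). This gives
$$m_R=(f_0)_*\tilde m_R\le(f_0)_*(m|_{U^0}).$$
Let $R\to\infty$ and compare masses. We find that $m$ is carried by $U^0$ and is $f_0$-invariant.

In particular, for every $n$, the $n$-cylinders of $f_0$ carry $m$, and hence carry each $m_R$. It follows that for every word $w$,
$$\hat\mu_k(G_R^k\cap[w])=m_R^k(C_w^k)\longrightarrow m_R(C_w^0).\tag{3}$$
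Indeed, (C1) and weak convergence give $\liminf_k m_R^k(C_w^k)\ge m_R(C_w^0)$. Summed over all words of a given length, the terms $m_R^k(C_w^k)$ give $\|m_R^k\|$ and the terms $m_R(C_w^0)$ give $\|m_R\|$. Since $\|m_R^k\|\to\|m_R\|$, each term converges.

### Step 2: entropy

Apply Lemma 4(b) to $\mu_k$. Let $k\to\infty$, using (3), and then let $R\to\infty$. For every $n$ we obtain
$$n\,h_L\le2+\sum_{|w|=n}\eta\big(m(C_w^0)\big).$$
As $h_L>0$, this forces $\beta>0$. Set $\mu_*=m/\beta$. The right side equals
$$2+\eta(\beta)+\beta\sum_{|w|=n}\eta\big(\mu_*(C_w^0)\big).$$
Dividing by $n$ and letting $n\to\infty$ gives $h_L\le\beta h(\mu_*)$.

### Step 3: hyperbolicity

Fix $R$. Let $X_j$ be the union of the cylinders $C_{wu}^0$ with $|w|=j$, $|u|=R$ and $w\triangleright u$ for $f_0$. Since $\sigma^{-j}G_R^k\subset G_{R+j}^k$,
$$\|m_R^k\|=\hat\mu_k(\sigma^{-j}G_R^k)\le\sum_{\substack{|w|=j,\ |u|=R\\ w\triangleright u\text{ for }f_k}}\hat\mu_k(G_{R+j}^k\cap[wu]).$$
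By (3), the terms with $C_{wu}^0=\emptyset$ tend to $0$. If any other pair $(w,u)$ occurs for infinitely many $k$, then (C1) and (C2) give $N_u^0\subset\overline{D_w^0}$. As $N_u^0$ is open, $w\triangleright u$ for $f_0$. Hence (3) yields
$$m(X_j)\ge\|m_R\|\qquad\text{for all }j\ge1.$$

By the reverse Fatou lemma, the upper density of $\{j:x\in X_j\}$ has $m$-integral at least $\|m_R\|$. It is therefore positive on a set of $m$-measure at least $\|m_R\|$.

Take $x$ in this set, with itinerary $\omega$. Keep every $R$-th of the times $j$ with $x\in X_j$. This gives times $j_0<j_1<\cdots$ with gaps at least $R$ and $\limsup i/j_i>0$. Put $u_i=\omega[j_i,j_i+R)$. The word $\omega[j_i,j_{i+1})$ begins with $u_i$, and $\omega[j_i,j_{i+1})\triangleright u_{i+1}$ because $D_{vw}\subset D_w$. Multiplying the inequalities of Lemma 3(b) gives
$$|Df_0^{\,j_i-j_0}(f_0^{\,j_0}x)|\ge\tfrac12\delta_R(1+\delta_R)^i.$$
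So the Lyapunov exponent, which exists almost everywhere by Birkhoff's theorem, is positive on a set of measure at least $\|m_R\|$.

Letting $R\to\infty$ shows that $\mu_*$ is hyperbolic. In particular $\lambda(\mu_*)>0$. Since $\log|Df_0|$ is bounded above, it belongs to $L^1(m)$.

### Step 4: long excursions

Let $(s_k,c_k)\to(s,c)$ be as in the theorem. Put
$$\psi_k=s_k\log|Df_k|-c_k\quad(k\ge1),\qquad \psi_0=s\log|Df_0|-c.$$
For $k\ge1$, the function $\psi_k$ lies in $L^1(\mu_k)$, and its sum over any repelling periodic orbit of $f_k$ is at most $0$.

Fix $R$ and $k\ge1$ such that $G=G_R^k$ has positive measure. Let $\tau$ be the first return time to $G$ under $\sigma$, and let $\Psi(\omega)=S_{\tau(\omega)}\psi_k(\pi\omega)$.

**Lemma 5.** *There is a constant $A_R$, independent of $k$, such that for all integers $K\ge R$,*
$$\int_{G\cap\{\tau>K\}}\Psi\,d\hat\mu_k\le A_R\,K\,\hat\mu_k(G\cap\{\tau>K\}).$$

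*Proof.* Regard $\omega\in G$ as an *excursion* from $u=\omega[0,R)$ to $v=\omega[\tau,\tau+R)$. Call it *long* if $\tau>K$. With $w=\omega[0,\tau)$, we have $w\triangleright v$ and $\pi\omega\in C_{wv}\subset C_u$.

By Lemma 3(a), $f_k^\tau$ maps $C_{wv}$ onto $C_v$ with distortion at most $\Delta_R$. Thus $\delta_R/\Delta_R\le|Df_k^\tau|\le\Lambda^\tau$ on $C_{wv}$. So there is a constant $A$, independent of $k$ and $\omega$, such that $S_\tau\psi_k$ has oscillation at most $A$ and absolute value at most $A\tau$ on $C_{wv}$. For a long excursion we also have $\overline{C_{wv}}\subset C_w\subset C_u$.

Put $A_R=2d^RA$ and $\Phi=(\Psi-A_RK)\mathbf 1_{\{\tau>K\}}$. A *cycle* is a cyclically ordered finite list of excursions, each ending at the word where the next begins. We claim that the sum of $\Phi$ over any cycle is at most $0$.

A cycle with more than $d^R$ excursions repeats a starting word, and so splits into two shorter cycles. We may therefore assume that it has $p\le d^R$ excursions. We may also assume that one of them is long, since otherwise the sum is $0$. Put that one first, and let $u$ be its starting word.

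The composition of the inverse branches along the cycle maps $C_u$ onto an interval $J$ with $\overline J\subset C_u$. It has a fixed point $x\in J$. This is a periodic point of $f_k$, and it is repelling by Lemma 2(a), since $\rho_J(x)>\rho_{C_u}(x)$. The sum of $\psi_k$ along its orbit is therefore at most $0$. By the oscillation bound, the sum of $\Psi$ over the cycle is at most $pA$.

Each excursion that is not long has $\Psi\ge-AK$. So the sum of $\Psi$ over the long ones is at most $pA+pAK\le A_RK$. This proves the claim.

Almost every $\omega\in G$ returns infinitely often to $G\cap[\omega[0,R)]$, and each such return completes a cycle. So the Birkhoff sums of $\Phi$ under the first return map are non-positive infinitely often. Hence $\int_G\Phi\,d\hat\mu_k\le0$. ∎

### Step 5: proof of (1)

Let $\varepsilon>0$. Since $\psi_0\in L^1(m)$, there is $\kappa\in(0,\beta)$ such that
$$\int\psi_0\,db\le\int\psi_0\,dm+\varepsilon\quad\text{for every measure }b\le m\text{ with }\|b\|>\beta-\kappa.\tag{4}$$
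Fix $R$ with $\|m_R\|>\beta-\kappa$. Then $G_R^k$ has positive measure for large $k$. Put
$$a_K^k=\hat\mu_k(G_R^k\cap\{\tau>K\}),\qquad B_K^k=\bigcup_{0\le i<j\le K}\sigma^i(G_R^k\cap\{\tau=j\}),\qquad b_K^k=\pi^k_*(\hat\mu_k|_{B_K^k}).$$
Kac's formula gives $\sum_{K\ge0}a_K^k=1$. Together with Lemma 5 it also gives, for $K\ge R$,
$$\int\psi_k\,d\mu_k=\int_{G_R^k}\Psi\,d\hat\mu_k\le\int\psi_k\,db_K^k+A_RKa_K^k.\tag{5}$$

Pass to a further subsequence along which $a_K^k\to a_K$ and $b_K^k\to b_K$ for every $K$. The sequence $(a_K)$ is non-increasing and summable, so $Ka_K\to0$.

By Lemma 4(a), $B_K^k\subset\sigma^{-1}G_{R+K}^k$. Hence $b_K\le m$, and $b_K^k$ is carried by $Q_{R+K}$ for large $k$. By (C3) we may pass to the limit in (5):
$$s\lambda_L-c\le\int\psi_0\,db_K+A_RKa_K.$$
Since $B_K^k\supset G_R^k\cap\{\tau\le K\}$, we have $\|b_K\|\ge\|m_R\|-a_K$. So (4) applies to $b_K$ for large $K$. Let $K\to\infty$ and then $\varepsilon\to0$, to get
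$$s\lambda_L-c\le\int\psi_0\,dm=\beta\big(s\lambda(\mu_*)-c\big).$$
This is (1), and Theorem B is proved. ∎

## 5. Proof of Proposition C

Write $f=f_0$ and $\phi=-t_0\log|Df|-P$. Fix an integer $R\ge3/\varepsilon$ and put $\gamma=d^{-2R}$. Apply Lemma 4(b) with $n=R$, and use $\eta(s)<\sqrt s$ for $s>0$. For every ergodic $\mu$ with $h(\mu)\ge\varepsilon$, we find a word $u$ of length $R$ with
$$\hat\mu(G_R\cap[u])>\gamma.\tag{6}$$
It suffices to fix $u$ and bound the number of positive-entropy equilibrium states satisfying (6). We define a weight on words with total at most $1$, and show that each such state uses a definite share of it.

**The total weight.** For $n\ge R$, let $\mathcal L_n$ be the set of words $w$ of length $n$ that begin with $u$ and satisfy $w\triangleright u$. Put $\phi(w)=\inf_{C_{wu}}S_n\phi$. We claim that
$$Z_n:=\sum_{w\in\mathcal L_n}e^{\phi(w)}\le1.\tag{7}$$

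Assume $\mathcal L_n\ne\emptyset$. The inverse branches of $f^n$ indexed by $\mathcal L_n$ map $\overline{C_u}$ into disjoint subintervals of $C_u$. By Lemma 3(b), they are uniform contractions for the metric $\rho_{N_u}(x)\,dx$. They therefore define an expanding invariant set on which $f^n$ is conjugate to the full shift over $\mathcal L_n$.

Take the Bernoulli measure with weights $e^{\phi(w)}/Z_n$, and average its images under $f^0,\dots,f^{n-1}$. The result is an ergodic $f$-invariant probability $\mu'$ with positive exponent, and
$$n\Big(h(\mu')+\int\phi\,d\mu'\Big)\ge\log Z_n.$$
The left side is at most $0$ by the definition of $P$. This proves (7).

**The share of each equilibrium state.** Let $\nu_1,\dots,\nu_M$ be distinct positive-entropy equilibrium states satisfying (6). They are mutually singular. So are the laws of their forward itineraries, because itineraries determine almost every point. Approximating by cylinder sets, we find $n\ge R$ and pairwise disjoint sets $Y_1,\dots,Y_M$ of words of length $n$ such that
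$$F_i=G_R\cap[u]\cap\{\omega[0,n)\in Y_i\}\quad\text{satisfies}\quad\hat\nu_i(F_i)>\gamma.$$
On $\mathcal L=\bigcup_{j\ge1}\mathcal L_{jn}$ define $q(w)=2^{-|w|/n}e^{\phi(w)}$. By (7), $\sum_{\mathcal L}q\le1$. Let $q_i$ be the total weight of the words of $\mathcal L$ that begin with a word of $Y_i$. Then $\sum_iq_i\le1$.

Fix $i$. The ergodic components of $\hat\nu_i$ for $\sigma^n$ are finite in number and are shifts of one another. Choose one, $\nu$, with $\nu(F_i)>\gamma$. It satisfies
$$h(\sigma^n,\nu)+\int (S_n\phi)\circ\pi\,d\nu=n\Big(h(\nu_i)+\int\phi\,d\nu_i\Big)=0.$$

Let $\tau$ be the first return time to $F_i$ under $\sigma^n$, and let $W=\omega[0,n\tau)$. Regard both as random variables under $\nu(\cdot\mid F_i)$. The word $W$ lies in $\mathcal L$ and begins with a word of $Y_i$. Kac's formula gives $\mathbb E\tau\le1/\gamma$, so $H(W)\le\mathbb E|W|\log(2d)<\infty$.

The successive return words, past and future, determine $\omega$. So $W$ generates the first return map, whose entropy is therefore at most $H(W)$. The formulas of Abramov and Kac now give
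$$H(W)+\mathbb E\,S_{n\tau}\phi(\pi\omega)\ge0.$$
Since $\pi\omega\in C_{Wu}$, Lemma 3(a) gives $\phi(W)\ge S_{n\tau}\phi(\pi\omega)-|t_0|\log\Delta_R$. By Jensen's inequality,
$$\log q_i\ge H(W)+\mathbb E\log q(W)\ge-|t_0|\log\Delta_R-\gamma^{-1}\log2.$$
Since $\sum_iq_i\le1$, we conclude that $M\le\Delta_R^{|t_0|}2^{1/\gamma}$. ∎

This completes the proof of Theorem A.

## Appendix. The two subsequences cannot be unrelated

This appendix is not used in the proof. We give an example satisfying (H1)–(H3), with $\mu_k$ and $E_k(\mu_k)$ convergent, $\liminf E_k^+\le E_L$ and $\limsup h(\mu_k)>0$, in which every light limit measure has free energy less than $E_L$.

Let $I=[0,1]$ and $t_k=1$. Define
$$f_k(x)=\begin{cases}v_k+25(x-0.2)^2,&x\in(0.2,0.3),\\ 10x-4,&x\in(0.4,0.5),\\ 10x-6,&x\in(0.6,0.7).\end{cases}$$
Let $\mu$ be the law of a number whose decimal digits are independent and uniform in $\{4,6\}$. It is ergodic for every $f_k$, with free energy $\log2-\log10=-\log5$.

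Let $v_0=0.a_1a_2\dots$ be a $\mu$-generic point with digits in $\{4,6\}$ and $a_1=6$. For $k\ge1$, let $v_k=0.a_1\dots a_k1$ if $k$ is odd, and $v_k=0.a_1\dots a_k2$ if $k$ is even. Conditions (H1) and (H2) are clear. Condition (H3) is vacuous: the orbit of $v_0$ stays in the open branches, and the other one-sided endpoint values $0$, $1$ and $v_0+0.25$ lie outside the closure of the domain.

Name the branches $2,4,6$ and let $w=2a_1\dots a_k$. In the coordinate $y=x-0.2$, the map $f_k^{k+1}$ on $C_w$ is
$$y\mapsto25\cdot10^ky^2-0.1\quad(k\text{ odd}),\qquad y\mapsto25\cdot10^ky^2\quad(k\text{ even}).$$
Its positive fixed point gives a periodic orbit $\mathcal O_k$. The multiplier is $1+\sqrt{1+10^{k+1}}$ for odd $k$, and $2$ for even $k$. Since $v_0$ is generic, $\mathcal O_k\to\mu$ as measures. Put $E_L=-\frac12\log10$.

**Odd $k$.** Take $\mu_k=\mathcal O_k$, so that $E_k(\mu_k)\to E_L$. The orbit of $v_k$ stays in the affine branches until it reaches $0.1$. Each of its points is at distance at least $0.1$ from every branch that does not contain it.

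Suppose $x=0.2+y$ in branch $2$ first returns to that branch at time $n$. The orbits of $f_k(x)$ and $v_k$ must separate within $n-1$ steps, so $25y^2\cdot10^{n-1}\ge0.1$. Therefore
$$|Df_k^n(x)|=50y\cdot10^{n-1}\ge10^{n/2}.$$
Thus every periodic orbit has exponent at least $\frac12\log10$, and $E_k^+\le E_L$.

**Even $k$.** Now $D_w=(0.2,1)$, so the blocks $w^pb$, with $b\in\{4,6\}^q$, can be freely concatenated. Their inverse branches are contractions of $[0.2,0.3]$. Choosing the blocks independently and uniformly gives an ergodic measure of entropy $q\log2/(q+p(k+1))$.

Let $\alpha=\log10/\log25\in(0,1)$. With $k$ fixed, let $p,q\to\infty$ so that $q/(q+p(k+1))\to\alpha$. Iterates of the inverse branch of $w$ converge uniformly on $[0.4,0.7]$ to its fixed point in $\mathcal O_k$. So the measures, their entropies and their exponents tend respectively to
$$\alpha\mu+(1-\alpha)\mathcal O_k,\qquad\alpha\log2,\qquad\alpha\log10+(1-\alpha)\frac{\log2}{k+1}.$$
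We can therefore choose $\mu_k$ among these measures so that, along even $k$,
$$\mu_k\to\mu,\qquad h(\mu_k)\to\alpha\log2>0,\qquad E_k(\mu_k)\to-\alpha\log5=E_L.$$

The whole sequence has the required properties. Since $\mu$ is ergodic, it is the only light limit measure, and $E_0(\mu)=-\log5<E_L$.
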